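# A short proof of the classification of orbits of cuspidal types on $\mathrm{GL}_p(\mathcal O)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szumowicz described the cuspidal types on $\mathrm{GL}_p(\mathcal O)$, for $p$ prime, in terms of their orbits. Her proof uses the classification of cuspidal representations and Paškūnas's theorem on the unicity of types. We give a short proof that uses neither. It needs only lattice computations, elementary Clifford theory and three textbook facts about smooth representations. It also gives her complete classification for $p=2$.

## 1. Introduction

Let $F$ be a non-Archimedean local field with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=\varpi\mathcal O$ and residue field $k$. Let $p$ be any prime. Put
$$G=\mathrm{GL}_p(F),\qquad K=\mathrm{GL}_p(\mathcal O),\qquad \mathfrak M=\mathrm M_p(\mathcal O),\qquad K_i=1+\varpi^i\mathfrak M,$$
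and let $Z$ be the centre of $G$. Representations are smooth and complex. A *twist* of $\pi$ is $\chi\pi=(\chi\circ\det)\otimes\pi$, where $\chi$ is a character of $F^\times$.

Let $\pi$ be an irreducible cuspidal representation of $G$. An irreducible representation $\lambda$ of $K$ is a *type for $\pi$* if the irreducible representations of $G$ containing $\lambda$ are exactly the unramified twists of $\pi$. Such a $\lambda$ is called a *cuspidal type*. We call $\pi$ *twist-minimal* if $\ell(\pi)\le\ell(\chi\pi)$ for all $\chi$, where $\ell$ is the normalized level (§2.2).

Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathcal O$, and write $\psi_b(1+x)=\psi(\operatorname{tr}bx)$. The *conductor* of an irreducible representation $\rho$ of $K$ is the least $r\ge1$ such that $\rho$ is trivial on $K_r$. If $r\geq2$, the *orbit* of $\rho$ is the set of $\alpha\in\mathfrak M$ such that $\rho$ contains the character $\psi_{\varpi^{1-r}\alpha}$ of $K_{\lceil r/2\rceil}$.

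Let $\mathfrak I\subset\mathfrak M$ be the order of matrices that are upper triangular modulo $\mathfrak p$. Its radical is generated by $\Pi=\begin{pmatrix}0&1_{p-1}\\ \varpi&0\end{pmatrix}$.

**Theorem A** (Szumowicz [Sz]). *Consider the following forms of irreducible representations of $K$:*

1. *those inflated from a cuspidal representation of $\mathrm{GL}_p(k)$;*
2. *those whose orbit contains a matrix with characteristic polynomial irreducible modulo $\mathfrak p$;*
3. *those whose orbit contains a matrix $\Pi^jB$ with $0<j<p$ and $B\in\mathfrak I^\times$.*

*Every cuspidal type is a twist of a representation of form (1), (2) or (3). For a type for a twist-minimal $\pi$, no twist is needed. Conversely, if $\rho$ has form (1) or (2), or has form (3) and conductor at least $4$, then every twist of $\rho$ is a cuspidal type.*

For $p=2$, Szumowicz also treats conductors $2$ and $3$. We derive that result in §7.

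### Previous work

The only proofs I know are the one in [Sz] and its variant in Szumowicz's thesis. The proof in [Sz] uses:

- the classification of cuspidal representations in prime degree, due to Carayol [Ca] and Kutzko [Ku];
- the intertwining theorems for simple strata and the level-zero classification in Bushnell–Kutzko [BK];
- Paškūnas's theorem [Pa] that $\pi$ has a unique type on $K$, which occurs with multiplicity one.

Paškūnas's theorem extends Henniart's for $\mathrm{GL}_2$ [He]. Its proof rests in turn on the Bushnell–Kutzko classification by simple types.

### What is new

The contribution is the proof, which assumes none of these results. It is organized around one observation: an *elliptic* matrix (§2.3) determines its lattice chain. There are three main simplifications.

- Any irreducible representation of $K$ containing an elliptic character is directly seen to be a type (§4). We never have to identify it with an induced representation.
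- We study an arbitrary type directly, so unicity is not needed (§6). The separation lemma settles level zero in a few lines. In positive level, the observation above replaces the double coset analysis of [Pa].
- The only part of the classification we need is the existence of an elliptic character. It follows from two short lemmas (§5).

Sections 5 and 6 replace results that [Sz] quotes. A reader willing to quote the classification and unicity theorems needs only §§2–4.

Several ideas are borrowed, although all the arguments are written out here. Elliptic elements and their use in compact induction go back to Carayol [Ca]. Lemma 3, and the idea of proving it by refining a chain, are due to Bushnell [Bu] and Howe–Moy [HM]. Lemma 4 is the known theorem on split strata [Ku, BK]. Lemma 7 is the usual Heisenberg group argument. The idea of perturbing a representation without changing it on $K$ comes from Henniart and Paškūnas, and Latham–Nevins [LN] express it in terms of fixed points. The duality step in §3 is the one that [Sz] credits to Stevens.

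## 2. Preliminaries

### 2.1. General facts

Throughout, $N$ denotes the unipotent radical of a proper parabolic subgroup of $G$. We use three standard facts [BZ, §§2–3].

- **(G1)** An irreducible representation of $G$ is admissible, and $Z$ acts on it by scalars.
- **(G2)** An irreducible representation is cuspidal if and only if it has a nonzero matrix coefficient with compact support modulo $Z$. Equivalently, for every $N$, each vector is killed by averaging over any sufficiently large compact open subgroup of $N$.
- **(G3)** (Separation lemma.) A nonzero locally constant compactly supported function on $G$ acts by a nonzero operator on some irreducible representation.

If $\tau$ is an irreducible representation of a compact subgroup $C$, let $\varepsilon_\tau$ be the projector onto the $\tau$-isotypic part. Let ${}^g\tau$ be the conjugate representation of $gCg^{-1}$. Two such representations $\tau,\tau'$, of $C$ and $C'$, *meet* if they have a common constituent on $C\cap C'$.

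**(M1)** We have $\varepsilon_\tau\pi(g)\varepsilon_{\tau'}=0$ unless $\tau$ meets ${}^g\tau'$, because $\varepsilon_\tau$ commutes with $C\cap gC'g^{-1}$. Hence, if $\tau$ and $\tau'$ occur in the same irreducible $\pi$, then $\tau$ meets a conjugate of $\tau'$.

**(M2)** Let $\pi$ be irreducible, and let $\varepsilon\neq0$ be a projector on $\pi$ commuting with a subgroup $J$. If $\varepsilon\pi(g)\varepsilon=0$ for all $g\notin J$, then $\varepsilon\pi$ is irreducible under $J$. Indeed, for $0\ne v\in\varepsilon\pi$ the vectors $\varepsilon\pi(g)v$ span $\varepsilon\pi$, and only $g\in J$ contribute.

For a lattice $X\subset\mathrm M_p(F)$, put $X^*=\{b:\operatorname{tr}(bX)\subset\mathfrak p\}$. The identity $(X\cap Y)^*=X^*+Y^*$ gives the next fact.

**(M3)** Characters $\psi_b$ of $1+X$ and $\psi_c$ of $1+Y$ meet if and only if $b+X^*$ intersects $c+Y^*$.

**(M4)** If $g\notin ZK$, then $gK_1g^{-1}\supset K\cap N$ for some $N$. To see this, use the Cartan decomposition to assume $g=\operatorname{diag}(\varpi^{a_i})$ with $a_1\le\dots\le a_p$ and $a_s<a_{s+1}$ for some $s$. Then take $N$ upper triangular with blocks of sizes $s$ and $p-s$.

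### 2.2. Chains

A *chain* of period $e$ is a strictly decreasing sequence $(L_i)_{i\in\mathbb Z}$ of lattices in $F^p$ with $L_{i+e}=\varpi L_i$. We consider chains up to a shift of the index. Put
$$P^i=\{x:xL_t\subset L_{t+i}\text{ for all }t\},\qquad \nu(x)=\sup\{i:x\in P^i\},$$
$$U=(P^0)^\times,\qquad U^i=1+P^i\quad(i\ge1).$$
Let $\mathcal K$ be the group of $g\in G$ that permute the $L_i$. It normalizes each $P^i$, it is compact modulo $Z$, and $\mathcal K/U\cong\mathbb Z$.

In a basis adapted to the chain, one reads off that
$$(P^i)^*=P^{1-i},\qquad \varpi\operatorname{End}_{\mathcal O}(L_0)\subset P^1,\qquad P^iv=L_{t+i}\quad(v\in L_t\setminus L_{t+1}).$$
For $1\le m\le n<2m$, the characters of the abelian group $U^m/U^{n+1}$ are the $\psi_b$ with $b\in P^{-n}/P^{1-m}$.

The *level* $\ell(\pi)$ is the minimum of $n/e$ over all chains and all $n\ge0$ with $\pi^{U^{n+1}}\ne0$. Levels lie in $\frac1{p!}\mathbb Z_{\ge0}$, so every $\pi$ has a twist-minimal twist.

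The two *standard* chains are $(\varpi^i\mathcal O^p)$ and $(\Pi^i\mathcal O^p)$. They have $P^i=\varpi^i\mathfrak M$ and $P^i=\Pi^i\mathfrak I$ respectively. Since $K$ is transitive on complete flags in $k^p$, a chain of period $1$ or $p$ that contains $\mathcal O^p$ is $K$-conjugate to a standard one.

### 2.3. Elliptic elements

Given a chain, call $b\in G$ *elliptic of valuation $s$* if $bL_i=L_{i+s}$ for all $i$ and one of the following holds:

- $e=1$, and $\varpi^{-s}b$ has irreducible characteristic polynomial on $L_0/L_1$;
- $e=p$ and $p\nmid s$.

Every element of $b+P^{s+1}=bU^1$ is then elliptic of valuation $s$.

**Lemma 1.** *Let $b$ be elliptic of valuation $s$.*

*(a) $E=F[b]$ is a field of degree $p$ and ramification index $e$. There is an $E$-linear identification $F^p=E$ under which $L_i=\mathfrak p_E^i$. In particular, $b$ determines the chain, and $E^\times\subset\mathcal K$.*

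*(b) If $(e,s)$ is $(1,0)$ or $(p,1)$, then every $b$-stable lattice belongs to the chain.*

*(c) Let $i\ge1$. The group $E^\times U^i$ normalizes the coset $b+P^{s+i}$. Any other $g\in G$ conjugates this coset to a set disjoint from it.*

*Proof.* (a) If $e=1$, then $\varpi^{-s}b$ generates the ring of integers of an unramified extension of degree $p$. If $e=p$, then $\varpi^{-s}b^p\in U$, so the eigenvalues of $b$ have valuation $s/p$. Thus $E$ is a totally ramified field of degree $p$.

In both cases, $\mathfrak p_E^i$ is spanned over $\mathcal O$ by the *monomials* $\varpi^ub^w$ ($u,w\in\mathbb Z$) with $eu+sw\ge i$. Hence each $L_i$ is an $\mathcal O_E$-module. The $\mathcal O_E$-lattices in the $E$-line $F^p$ form a single chain of period $e$, which must therefore be $(L_i)$.

(b) In these cases $\mathcal O[b]=\mathcal O_E$.

(c) The first assertion is clear. Suppose that the coset intersects its $g$-conjugate. A common element is elliptic for both $(L_t)$ and $(gL_t)$, so $g\in\mathcal K$ by (a). Hence $g^{-1}bg\equiv b \pmod{P^{s+i}}$.

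Multiplying $g$ on the left by an element of $E^\times$, we may assume that $g$ fixes the vector $1\in E=F^p$. Then $g\in U$, and $x=g-1$ satisfies $x(1)=0$ and $[b,x]\in P^{s+i}$.

Suppose that $d=\nu(x)<i$. Then $b^{-1}xb\equiv x \pmod{P^{d+1}}$, so $a^{-1}xa\equiv x\pmod{P^{d+1}}$ for every monomial $a$. Evaluating at $1$ gives $x(a)\in a\mathfrak p_E^{d+1}$. Since monomials span each $\mathfrak p_E^t$, this gives $x\in P^{d+1}$, a contradiction. Thus $g\in U^i$. ∎

An *elliptic character* is a character $\psi_\beta$ of $U^n$, where $n\ge1$ and $\beta$ is elliptic of valuation $-n$. It is *standard* if its chain is standard. We shall prove the following criterion.

**Theorem B.** *(i) An irreducible representation of $K$ that has form (1) or contains a standard elliptic character is a cuspidal type.*

*(ii) Every type for a twist-minimal cuspidal representation has form (1) or contains a standard elliptic character.*

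## 3. Theorem B implies Theorem A

Fix a standard chain and $n\ge1$, and write
$$n=e(r-1)-j,\qquad 0\le j<e,\quad r\ge2.$$
By definition, $\beta$ is elliptic of valuation $-n$ exactly when $\varpi^{r-1}\beta$ is a matrix as in (2), if $e=1$, or a matrix $\Pi^jB$ as in (3), if $e=p$. Put $r'=\lceil r/2\rceil$, so that $r'\le r-1$.

**Lemma 2.** *Let $\rho$ be an irreducible representation of $K$ containing an elliptic character $\psi_\beta$ of $U^n$. Then $\rho$ has conductor $r$. It has form (2) if $e=1$, and form (3) if $e=p$.*

*Proof.* We have $\varpi^r\mathfrak M\subset P^{e(r-1)+1}\subset P^{n+1}$. So the normal subgroup $K_r$ fixes a nonzero vector of $\rho$, and hence acts trivially.

Thus $\rho|_{K_{r'}}$ is a sum of characters $\psi_\gamma$, and one of them meets $\psi_\beta|_{U^n}$. By (M3), we can choose its representative $\gamma$ in $\beta+P^{1-n}$. Then $\gamma$ is elliptic of valuation $-n$, so $\alpha=\varpi^{r-1}\gamma$ is a matrix as in (2) or (3).

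Since $\det\alpha$ has valuation $j<p$, we have $\alpha\notin\varpi\mathfrak M$. Hence $\psi_\gamma$ is nontrivial on $K_{r-1}$. The conductor is therefore $r$, and $\alpha$ lies in the orbit. ∎

Conversely, let $\rho$ have conductor $r$ and form (2) or (3). It contains a character $\psi_\beta$ of $K_{r'}$, with $\beta$ elliptic of valuation $-n$ as above.

- In form (2), $U^n=K_{r-1}\subset K_{r'}$.
- In form (3) with $r\ge4$, $U^n\subset K_{r-2}\subset K_{r'}$.

In both cases $\rho$ contains a standard elliptic character.

Finally, $\lambda$ is a type for $\pi$ if and only if $\chi\lambda$ is a type for $\chi\pi$. So Theorem B implies all of Theorem A.

## 4. Proof of Theorem B(i)

Let $\rho$ be the given representation. We first choose a standard chain and a projector $\varepsilon$, commuting with $\mathcal K$, such that $\varepsilon\rho\neq0$ and, in every representation $\pi$ of $G$,
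$$\varepsilon\pi(g)\varepsilon=0\qquad(g\notin\mathcal K).\tag{4.1}$$

If $\rho$ has form (1), take $e=1$, so that $\mathcal K=ZK$, and take $\varepsilon=\varepsilon_\rho$. For $g\notin ZK$, (M4) gives a group $K\cap N$ that acts trivially on ${}^g\rho$. By cuspidality it has no nonzero fixed vector in $\rho$. So (M1) gives (4.1).

If $\rho$ contains a standard elliptic character of $U^n$, let $\varepsilon$ be the sum of the $\varepsilon_\xi$ over all elliptic characters $\xi$ of $U^n$. Suppose one of these meets the $g$-conjugate of another. By (M3), some element is elliptic for both $(L_i)$ and $(gL_i)$, so $g\in\mathcal K$ by Lemma 1(a). Again (M1) gives (4.1).

By (G3), some irreducible representation $\pi$ of $G$ contains $\rho$. For any such $\pi$, the space $\Lambda=\varepsilon\pi$ is finite-dimensional and irreducible under $\mathcal K$, by (G1) and (M2). Its translates $\pi(g)\Lambda$, for $g\in G/\mathcal K$, span $\pi$. They are independent by (4.1). Thus
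$$\pi\cong\operatorname{c-Ind}_{\mathcal K}^G\Lambda .$$
By (4.1), $\pi$ has a nonzero matrix coefficient supported in $\mathcal K$, so it is cuspidal.

Let $\pi'$ be another irreducible representation containing $\rho$, and put $\Lambda'=\varepsilon\pi'$. Both $\Lambda$ and $\Lambda'$ contain the $U$-module $\varepsilon\rho$. So $\operatorname{Hom}_U(\Lambda,\Lambda')$ is a nonzero finite-dimensional representation of $\mathcal K/U\cong\mathbb Z$. An eigenvector in it is an isomorphism $\Lambda\otimes\chi_0\cong\Lambda'$, for some character $\chi_0$ of $\mathcal K/U$.

The valuation of the determinant is injective on $\mathcal K/U$, so $\chi_0$ extends to an unramified character of $G$. Hence $\pi'$ is an unramified twist of $\pi$. Conversely, every unramified twist of $\pi$ contains $\rho$. ∎

## 5. Existence of elliptic characters

In Lemmas 3 and 4 the chain is arbitrary, $n\ge1$ and $b\in P^{-n}$. We assume that $\pi$ is an irreducible representation of $G$ containing the character $\psi_b$ of $U^n$.

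**Lemma 3.** *If $b^h\in P^{1-hn}$ for some $h\ge1$, then $\ell(\pi)<n/e$.*

*Proof.* Put $X=\mathcal Ob+P^{1-n}$. Then $1\in X$ and $X^h\subset P^{1-hn}$. Consider the lattices
$$L_{i,t}=b^tL_{i+tn}+L_{i+1}\qquad(i\in\mathbb Z,\ t\ge0).$$
As $t$ grows, $L_{i,t}$ decreases from $L_i$ to $L_{i+1}$. So these lattices form a chain. Each member can be written as $L_{i,t}$ with $L_{i,t}\ne L_{i+1}$, and then
$$XL_{i,t}=bL_{i,t}+L_{i+1-n}=L_{i-n,t+1}.$$

Thus $L\mapsto XL$ maps the new chain into itself. This map preserves inclusion and commutes with $\varpi$. The chain is finite modulo $\varpi^{\mathbb Z}$, so the iterated images stabilize at a subchain $(L'_i)$ on which the map is bijective. An order-preserving bijection of a chain is a shift. Hence $XL'_i=L'_{i-n'}$ for some $n'$, and $n'\ge0$ because $1\in X$.

Let $e'$ be the period of $(L'_i)$, and let $(Q^i)$ be its filtration of $\mathrm M_p(F)$. For all $t\geq 1$,
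$$\varpi^{-then'}L'_0=X^{thee'}L'_0\subset\varpi^{-t(hn-1)e'}P^0L_0'.$$
Letting $t\to\infty$ gives $hen'\le(hn-1)e'$, so $n'/e'<n/e$.

Dualizing $X\subset Q^{-n'}$ gives $Q^{n'+1}\subset X^*\subset P^n$. Since $\psi_b$ is trivial on $1+X^*$, the group $1+Q^{n'+1}$ fixes a nonzero vector of $\pi$. Thus $\ell(\pi)\le n'/e'$. ∎

Put $y=\varpi^nb^e\in P^0$.

**Lemma 4.** *If $\pi$ is cuspidal, then the ring $\mathcal O[y]$ is local.*

*Proof.* Suppose not. By Hensel's lemma, $\mathcal O[y]$ contains an idempotent $f\ne0,1$. Put
$$\mathfrak n=f\,\mathrm M_p(F)(1-f),\qquad N=1+\mathfrak n,\qquad N_i=N\cap U^i.$$
Then $N$ is the abelian unipotent radical of a proper parabolic subgroup. We have
$$\nu([b,x])=\nu(x)-n\qquad(0\ne x\in\mathfrak n).\tag{5.1}$$
Indeed, if the left side were larger, the Leibniz rule would give $\nu([y,x])>\nu(x)$, and then $\nu([f,x])>\nu(x)$. But $[f,x]=x$.

Let $\varepsilon$ be the projector for $\psi_b|_{U^n}$. The space $W=\varepsilon\pi$ is stable under $U^1$. We show by descending induction that $W^{N_i}\ne0$ for $1\le i\le n$. The group $N_n$ acts trivially on $W$, since $\operatorname{tr}(b\mathfrak n)=0$.

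Let $1\le i<n$, and let $v\in W^{N_{i+1}}$ be an eigenvector of $N_i$. For $x\in\mathfrak n\cap P^i$ and $z\in P^{n-i}$, the commutator of $1+x$ and $1+z$ is $1+[x,z]$ modulo $P^{n+1}$. So on $W$,
$$\pi(1+x)\pi(1+z)=\psi\bigl(\operatorname{tr}([b,x]z)\bigr)\,\pi(1+z)\pi(1+x).$$
As $z$ varies, the scalars here form a group of characters of $N_i/N_{i+1}$. By (5.1) this group separates points, so it contains every character. Choose $z$ to cancel the eigencharacter of $v$. Then $\pi(1+z)v$ is fixed by $N_i$, which completes the induction.

Next, suppose that $u=1+x\in N$ satisfies $\varepsilon\pi(u)\varepsilon\ne0$. By (M1) and (M3), $u(b+c)=(b+c')u$ for some $c,c'\in P^{1-n}$. Thus $[b,x]=uc-c'u$, and (5.1) gives $\nu(x)\ge1+\min(0,\nu(x))$. Hence $u\in N_1$.

Now take $0\ne v\in W^{N_1}$. For every compact open subgroup $N'\supset N_1$ of $N$,
$$\varepsilon\int_{N'}\pi(u)v\,du=\operatorname{vol}(N_1)\,v\ne0 .$$
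This contradicts (G2). ∎

**Proposition 5.** *Let $\pi$ be cuspidal and twist-minimal, with $\ell(\pi)>0$. There are a chain and an $n\ge1$ such that $\pi^{U^{n+1}}\ne0$ and every character of $U^n/U^{n+1}$ occurring in $\pi$ is elliptic.*

*Proof.* Choose a chain and an $n$ with $\pi^{U^{n+1}}\neq0$ and $n/e=\ell(\pi)$, taking $e$ as small as possible.

If $d$ divides both $n$ and $e$, then the filtration $(Q^i)$ of the subchain $(L_{di})$ satisfies $P^{-n}\subset Q^{-n/d}$. Dually, $Q^{n/d+1}\subset P^{n+1}$. Minimality of $e$ therefore gives $\gcd(n,e)=1$.

Let $\psi_b|_{U^n}$ occur in $\pi$, with $b\in P^{-n}$. By Lemma 4, $\mathcal O[y]$ is local. By Lemma 3, no power of $y$ lies in $\varpi\mathcal O[y]\subset P^1$. So $y$ is a unit of $\mathcal O[y]$, which forces $bL_i=L_{i-n}$ for all $i$.

Since $\gcd(n,e)=1$, all the $L_i/L_{i+1}$ have the same dimension. Thus $e$ divides $p$. If $e=p$, then $b$ is elliptic.

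If $e=1$, locality shows that the characteristic polynomial of $y$ on $L_0/L_1$ is a power of an irreducible polynomial, of degree $p$ or $1$. In degree $p$, the element $b$ is elliptic.

In degree $1$, some $y-a$ with $a\in\mathcal O$ is nilpotent on $L_0/L_1$. Choose a character $\chi$ of $F^\times$ with $\chi(1+t)=\psi(-a\varpi^{-n}t)$ for $t\in\mathfrak p^n$. For $x\in P^n$ we have $\det(1+x)\equiv1+\operatorname{tr}x\pmod{\mathfrak p^{n+1}}$. So $\chi\pi$ contains $\psi_{b-a\varpi^{-n}}|_{U^n}$. Lemma 3 gives $\ell(\chi\pi)<n=\ell(\pi)$, contrary to twist-minimality. ∎

## 6. Proof of Theorem B(ii)

Let $\lambda$ be a type for the twist-minimal cuspidal representation $\pi$.

**Lemma 6.** *(a) If an irreducible representation $\tau$ of a compact subgroup $C$ meets $\lambda$, then $\varepsilon_\tau\varepsilon_\lambda\ne0$ on $\pi$. In particular, $\tau$ occurs in $\pi$.*

*(b) We have $\lambda^{K\cap N}=0$ for every $N$.*

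*Proof.* (a) Since $K$ is open, the convolution $\varepsilon_\tau*\varepsilon_\lambda$ is a locally constant compactly supported function on $G$. Its value at $1$ is a positive multiple of
$$\int_{C\cap K}\operatorname{tr}\tau(c^{-1})\operatorname{tr}\lambda(c)\,dc ,$$
where $dc$ is a Haar measure on $C\cap K$. This is positive because $\tau$ meets $\lambda$.

By (G3), the function acts by a nonzero operator on some irreducible representation. That representation contains $\lambda$, so it is an unramified twist of $\pi$. Such a twist does not change the action of any compact subgroup.

(b) The space $\varepsilon_\lambda\pi$ is finite-dimensional. By (G2), it is killed by averaging over some compact open subgroup $C\supset K\cap N$ of $N$. By (a), the trivial representation of $C$ does not meet $\lambda$. ∎

### Level zero

Suppose that $\ell(\pi)=0$. Every $U^1$ contains a conjugate of $K_1$, so $\pi^{K_1}\neq0$. By (M1), $\lambda$ has a nonzero vector fixed by $K\cap gK_1g^{-1}$ for some $g$.

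By (M4) and Lemma 6(b), $g\in ZK$. So $\lambda$ is inflated from $\mathrm{GL}_p(k)$, and it is cuspidal by Lemma 6(b). Thus $\lambda$ has form (1).

### Positive level

Take a chain and an $n$ as in Proposition 5. Put $m=\lfloor n/2\rfloor+1$ and $m'=n+1-m$. The abelian group $U^m/U^{n+1}$ has an eigenvector in $\pi^{U^{n+1}}$, with character $\psi_\beta$, say. By Proposition 5, $\beta$ is elliptic of valuation $-n$.

Let $W\subset\pi$ be the isotypic space of $\psi_\beta|_{U^m}$, and put
$$E=F[\beta],\qquad H=(1+\mathfrak p_E)U^m,\qquad J^1=(1+\mathfrak p_E)U^{m'},\qquad J=E^\times U^{m'}.$$

**Lemma 7.** *The group $H$ acts on $W$ by a character $\theta$, and $J^1$ acts irreducibly on $W$.*

*Proof.* Since $(P^m)^*=P^{-n+m'}$, Lemma 1(c) and (M1)–(M3) show that $W$ is irreducible under $J$.

Let $g\in J^1$ and $u=1+x\in U^{m'}$. The commutator
$$gug^{-1}u^{-1}=1+(gxg^{-1}-x)u^{-1}$$
lies in $U^{m'+1}\subset U^m$. As $2m'\ge n$, it acts on $W$ by the scalar
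$$\psi\bigl(\operatorname{tr}((g^{-1}\beta g-\beta)x)\bigr).\tag{6.1}$$
For $g\in1+\mathfrak p_E$ this scalar is $1$, so $g$ commutes with $J$ on $W$. Schur's lemma gives the first assertion.

For $g\in J^1\setminus H$, Lemma 1(c) gives $g^{-1}\beta g-\beta\notin P^{-n+m}=(P^{m'})^*$. So (6.1) takes a value $\zeta\ne1$ for some $u$. On any $J^1$-subspace of $W$, the operator $\pi(g)$ is then conjugate to $\zeta\pi(g)$, and so has trace zero.

The irreducible $J^1$-subspaces of $W$ therefore have proportional characters. Hence $W\cong\eta\otimes\mathbb C^d$ for a single irreducible representation $\eta$ of $J^1$.

The group $J/ZJ^1$ is cyclic: it is $k_E^\times/k^\times$ if $e=1$, and $\mathbb Z/p$ if $e=p$. A lift of a generator normalizes $\operatorname{End}(\eta)\otimes1$, so it acts as $T_1\otimes T_2$. An eigenvector of $T_2$ gives a $J$-stable copy of $\eta$. Thus $d=1$. ∎

Define an irreducible representation $\tau$ of a subgroup $C\subset U$ by
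$$(C,\tau)=\begin{cases}(\mathcal O_E^\times U^{m'},\,W)&\text{if }e=1,\\ (H,\,\theta)&\text{if }e=p.\end{cases}$$
By (M1), $\lambda$ meets a conjugate of $\tau$. Conjugating the chain, $\beta$ and $\tau$ together, we may assume that $\lambda$ meets $\tau$.

**It suffices to show that $\mathcal O^p$ belongs to the chain.** For then $C\subset K$, so $\lambda$ contains $\tau$ and hence $\psi_\beta|_{U^n}$. A conjugation by $K$ then makes the chain standard.

Suppose that $\mathcal O^p$ does not belong to the chain. In each of three cases we change $\tau$ without changing it on $C\cap K$, and contradict Lemma 6(a).

*Case $e=1$.* Here $C/J^1=k_E^\times$. Since $p$ is prime, an element of $C$ whose image lies outside $k^\times$ is elliptic of valuation $0$. By Lemma 1(b), it is not in $K$.

So a nontrivial character $\chi$ of $k_E^\times/k^\times$, inflated to $C$, is trivial on $C\cap K$. By Lemma 6(a), $\tau\otimes\chi$ occurs in $\pi$. It occurs inside $W$, since $\chi$ is trivial on $U^m$. Hence $\tau\otimes\chi\cong\tau$. Such an isomorphism commutes with $J^1$, so it is scalar by Lemma 7. This forces $\chi=1$, a contradiction.

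*Case $e=p$ and $n\ge2$.* Here $m\ge2$. An element of $H\setminus U^2$ has the form $1+x$, where $x$ is congruent modulo $P^2$ to a uniformizer of $E$. Thus $x$ is elliptic of valuation $1$, and $1+x\notin K$ by Lemma 1(b).

So a nontrivial character $\chi$ of $H/(H\cap U^2)\cong k$ is trivial on both $H\cap K$ and $U^m$. By Lemma 6(a), $\theta\chi$ occurs in $\pi$, and hence in $W$. This contradicts Lemma 7.

*Case $e=p$ and $n=1$.* Here $C=U^1$, $\tau=\psi_\beta$ and $C\cap K=1+X$, where $X=\mathfrak M\cap P^1$. By Lemma 1(b), $X$ contains no elliptic element of valuation $1$. So $X+P^2\ne P^1$. By duality, there is $c\in X^*\cap P^{-1}$ with $c\notin P^0$.

For some $i$, the element $c$ induces a nonzero map between the lines $L_i/L_{i+1}$ and $L_{i-1}/L_i$. Choose $a\in\mathcal O$ so that $\beta+ac$ induces the zero map between them. Then $\psi_{\beta+ac}$ is not elliptic. But it agrees with $\tau$ on $C\cap K$, so it occurs in $\pi$ by Lemma 6(a). This contradicts Proposition 5.

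This completes the proof of Theorem B, and hence of Theorem A. ∎

## 7. All conductors for $p=2$

Let $p=2$, use the standard chain of period $2$, and put
$$S=\mathcal O^\times U^1=\bigcup_{a\in\mathcal O^\times}\begin{pmatrix}a+\mathfrak p&\mathcal O\\ \mathfrak p&a+\mathfrak p\end{pmatrix},\qquad D_r=\begin{pmatrix}1&\mathfrak p^{r-2}\\0&1\end{pmatrix}.$$

**Theorem C** (Szumowicz [Sz]). *The cuspidal types on $\mathrm{GL}_2(\mathcal O)$ are exactly the twists of the following irreducible representations: those of form (1) or (2), and those whose orbit contains a matrix $\alpha$ with Eisenstein characteristic polynomial and which satisfy (a) or (b).*

*(a) The conductor is at least $4$.*

*(b) The conductor $r$ is $2$ or $3$, and the representation is $\operatorname{Ind}_S^K\sigma$, where $\sigma$ is irreducible, $\sigma|_{K_{r-1}}$ is a multiple of $\psi_{\varpi^{1-r}\alpha}$, and $\sigma^{D_r}=0$.*

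*Proof.* Elements of $\Pi\mathfrak I^\times$ have Eisenstein characteristic polynomial. Conversely, if $\alpha\in\mathfrak M$ has such a polynomial, then $\alpha^2\in\varpi K$ by Cayley–Hamilton. So $(\alpha^i\mathcal O^2)$ is a chain of period $2$, and $\alpha$ is $K$-conjugate to an element of $\Pi\mathfrak I^\times$. Thus the Eisenstein condition is equivalent to form (3).

Let $r\in\{2,3\}$ and $n=2r-3$. By Theorem B and §3, it remains to show that $\rho$ is as in (b) if and only if it contains an elliptic character of $U^n$.

We have $\lceil r/2\rceil=r-1$ and $U^{n+1}\subset K_{r-1}\subset U^n$. The two off-diagonal entries identify $U^n/U^{n+1}$ with $k\times k$, and the two factors are the images of $D_r$ and $K_{r-1}$. A character of this quotient is elliptic exactly when it is nontrivial on both factors.

Suppose that $\rho$ contains an elliptic character $\xi=\psi_{\varpi^{1-r}\alpha}$ of $U^n$, so that $\alpha\in\Pi\mathfrak I^\times$. The reduction of $\alpha$ modulo $\mathfrak p$ is nonzero and strictly upper triangular. Hence the stabilizer of $\xi|_{K_{r-1}}$ in $K$ is $S$. By Clifford theory, the corresponding isotypic space $\sigma$ is irreducible under $S$, and $\rho=\operatorname{Ind}_S^K\sigma$. Since $S$ fixes $\xi$, the restriction $\sigma|_{U^n}$ is a multiple of $\xi$. Thus $\sigma^{D_r}=0$, and (b) holds.

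Conversely, assume (b). The reduction of $\alpha$ is nonzero and nilpotent. It commutes with the image of $S$, so it is strictly upper triangular. Hence $\sigma$ is trivial on $U^{n+1}=1+\varpi^{r-1}\mathfrak I$. Every character of $U^n$ occurring in $\sigma$ is nontrivial on both $K_{r-1}$ and $D_r$, and so is elliptic. ∎
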